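\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\M{\mathfrak M}
\def\S{\mathcal S}
\def\K{\mathcal K}
\def\N{\mathcal N}
\def\eps{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Nonnegative partial sums under initial bias]{Asymptotics for the
nonnegativity of random multiplicative sums under initial bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an asymptotic formula, valid for every $y$, for the probability that a
random completely multiplicative function conditioned on $f(p)=1$ for $p\le y$
has nonnegative partial sums up to $x$. It gives the rate of decay in a theorem
of Angelo and Xu, and the limit law in the window where the probability passes
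from $1$ to $0$.

We also prove that without conditioning the probability is asymptotic to
$c(\log x)^{-\theta}$ for some constants $c>0$ and $\theta>\frac18$.
\end{abstract}
\maketitle

\section{Introduction}
Let the signs $f(p)$ be independent and uniform on $\{\pm1\}$, extend $f$ to a
completely multiplicative function, and put $S(N)=\sum_{n\le N}f(n)$. We study
$$P(x,y)=\P\big(S(N)\ge0\text{ for all }N\le x\ \big|\ f(p)=1\text{ for all }p\le y\big).$$
Kucheriaviy \cite[Theorem 1]{Kuc} showed that $P(x,y)\to1$ as $x\to\infty$ if
$y\ge C(\log x)^2\frac{\log\log x}{\log\log\log x}$. Angelo and Xu \cite{AX}
showed that $P(x,y)\to0$ if $y=o((\log x/\log\log x)^2)$, without a rate. We
find $P(x,y)$ asymptotically in the whole range. For $y\ge2$ set
$$\mu=\sum_{p\le y}\frac{\log p}{\sqrt p-1},\qquad
\sigma^2=\sum_{p\le y}\frac{\sqrt p\,(\log p)^2}{(\sqrt p-1)^2},\qquad
\lambda=\frac{\log x-\mu}{\sigma},$$
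so that $\mu\sim2\sqrt y$ and $\sigma^2\sim2\sqrt y\log y$.

\begin{theorem}\label{main}
There are an absolute constant $\theta>\frac18$ and constants $c_y\asymp1$ such
that, uniformly for $y\ge2$,
$$P(x,y)=(c_y+o(1))\,\lambda^{-\theta}\qquad(\lambda\to\infty).$$
Without conditioning, $P(x,1)\sim c_1(\log x)^{-\theta}$.
\end{theorem}

The decay of $P(x,1)$ is stated as an open problem in \cite{AX}. The bounds
recorded there are $P(x,1)\ll(\log x)^{-c}$, due to Kalmynin \cite{Kal}, and
$P(x,1)\ge\exp(-C(\log x)^2/\log\log\log x)$, from \cite{Kuc}.

The second result covers the remaining values of $\lambda$. For a standard
Brownian motion $B$, let
$$X(u)=\frac1{2\pi i}\int_{(1)}z^{-1/2}\exp\Big(uz+\frac{z^2}2+
\int_0^\infty\frac{e^{-zv}-e^{-v}}{\sqrt v}\,dB(v)\Big)dz,$$
and let $\Phi(\lambda)$ be the probability that $X\ge0$ on $(-\infty,\lambda]$.

\begin{theorem}\label{window}
As $y\to\infty$ we have $P(x,y)=(1+o(1))\Phi(\lambda)$, uniformly for $x\ge1$.
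The function $\Phi$ is continuous, takes values in $(0,1)$, and tends to $1$ at
$-\infty$. At $+\infty$ it satisfies $\Phi(\lambda)\sim c_\infty\lambda^{-\theta}$,
where $c_\infty=\lim c_y$.
\end{theorem}

Thus, as $x\to\infty$, the probability tends to $0$ exactly when
$\lambda\to+\infty$, and to $1$ exactly when $\lambda\to-\infty$. For
$2\le y\le(\frac14-\eps)(\log x)^2$ it has order
$(y^{1/4}\sqrt{\log y}/\log x)^\theta$.

Angelo and Xu use the Euler product at real points. We use it at complex points,
and first treat a Gaussian model, a real and continuous relative of the
holomorphic multiplicative chaos of \cite{NPS}. The main step, Lemma
\ref{growth}, says that if the normalized sums stay nonnegative then they grow
like a power of $\log x$. This leaves room to join two nonnegative stretches at
bounded cost.

The route from there, through estimates up to constants and then a coupling, is
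modelled on work on Brownian intersection exponents \cite{LSW,LV}, with Lemma
\ref{growth} in the role of Lawler's separation lemma. Controlling partial sums
by revealing the primes in order and using mean squares of Euler products comes
from \cite{LTW,Har}. Our treatment of the initial range uses the saddle point
method of \cite{HT}. Like \cite{Kuc}, it combines smooth numbers with
hypercontractivity and chaining.

\section{Proof of Theorem \ref{main} in a Gaussian model}
A hat denotes a Laplace transform, and
$g^\vee(u)=\frac1{2\pi}\int g(t)e^{itu}dt$. We call a transform
\emph{nonnegative on} a set if its inverse is. A \emph{completely monotone}
function is the transform of a positive measure on $[0,\infty)$. Multiplying by
one preserves nonnegativity on $(-\infty,T]$.

Fix a smooth $b$ with integral $1$, positive on $(1,2)$ and zero elsewhere. Let
$b_\tau(v)=e^{-\tau}b(e^{-\tau}v)$, let $W$ be white noise on
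$(0,\infty)\times\mathbb R$, and for real $m\le n$ put
$$\kappa_{m,n}=\int_m^nb_\tau\,d\tau,\qquad
G_{m,n}(z)=\int_m^n\!\!\int_0^\infty e^{-zv}\sqrt{b_\tau(v)}\,W(dv\,d\tau)
+\tfrac12\hat\kappa_{m,n}(z),\qquad G=G_{0,\infty}.$$
Then $\kappa_{m,n}$ is supported in $[e^m,2e^n]$,
$\kappa_{-\infty,\infty}(v)=1/v$, and $G_{m+\tau,n+\tau}(z)$ has the law of
$G_{m,n}(e^\tau z)$. Let $\F_n$ be generated by the noise with $\tau\le n$ and by
some independent auxiliary randomness, needed in Section 3.

To \emph{shift by $h$} is to add $vh(v)\sqrt{b_\tau(v)}$ to $W$. This adds
$\hat h$ to $G_{m,\infty}$ if $h$ vanishes below $2e^m$. Put
$\xi=\iint vh\sqrt{b_\tau}\,dW$, and let $A^h$ be the event that the shifted
noise lies in $A$. The Cameron--Martin formula reads
\begin{equation}\label{CM}
\P(A^h)=\E[1_Ae^{\xi-\E\xi^2/2}],\qquad \P(A)=\E[1_{A^h}e^{-\xi-\E\xi^2/2}].
\end{equation}
The shift and $\xi$ may be restricted to any range of $\tau$.

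Let $0<\alpha<\frac14$. Let $\psi_a$ be the stable density with transform
$e^{-az^\alpha}$. Its L\'evy density is $a\varpi(v)$, where
$\varpi(v)=\alpha v^{-1-\alpha}/\Gamma(1-\alpha)$, and
$\psi_1(v)\asymp v^{-1-\alpha}$ for $v\ge\frac14$. Define
$$\hat Y_a=e^{-az^\alpha+G},\qquad E(n,a)=\{Y_a\ge0\text{ on }[0,e^n]\}\in\F_n,
\qquad p(n,a)=\P(E(n,a)).$$
For $n\le0$ this event is certain. Our aim is the asymptotic formula for
$p(n,a)$ in Lemma \ref{limit}.

The \emph{size} $[H]$ of a function $H$ is the least $a$ for which both
$e^{-az^\alpha\pm H}$ are completely monotone. Size is subadditive, constants
have size $0$, and $[H(rz)]=r^\alpha[H]$. If $|h|\le a\varpi$ then
$[\hat h]\le a$. Call $g$ \emph{$M$-bounded} if on $\Re z\ge-2$ it is holomorphic,
real at real points, and satisfies $|g(z)|\le M|e^{-z}|\log(3+|z|)$.

\begin{lemma}\label{gamma}
Let $M\ge1$ and $A\ge CM^2$, where $C$ is a large absolute constant.

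(a) Suppose that $c>0$, $H(\bar z)=\overline{H(z)}$, and
$|H(c+it)-H(c)|\le M\log(1+|t|/c)$ for all $t$. Then
$\frac1{2\pi i}\int_{(c)}z^{-A}e^{H(z)+uz}dz>0$ at $u=A/c$.

(b) If $g$ is $M$-bounded, then $(1+z)^{-A}e^{\pm g}$ are completely monotone,
and $[g]\ll_\alpha M^2$.
\end{lemma}
\begin{proof}
Divide the integral by $e^{H(c)+A}c^{1-A}$. With $H(c)$ in place of $H(z)$ it
equals $A^{A-1}e^{-A}/\Gamma(A)\gg A^{-1/2}$. The error in this replacement is
at most $\int(1+x^2)^{-A/2}((1+|x|)^M-1)dx\ll M/A$. This proves (a).

The functions $\pm g(z-1)$ satisfy the hypothesis of (a) for every $c>0$, with
$O(M)$ for $M$; for $|t|\le c$ use Cauchy's estimate for $g'$. This gives the
first claim in (b). The second follows because $(1+z)^{-A}$ has L\'evy density
$Ae^{-v}/v\ll_\alpha A\varpi(v)$.
\end{proof}

If the values of a random holomorphic function on a disc are uniformly
subgaussian, then so is its supremum on the disc of half the radius, by the mean
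value inequality. We refer to a union bound over such discs as \emph{covering}.
By covering, the least $M_j\ge1$ for which $G_{j,j+1}(e^{-j}z)$ is $M_j$-bounded
is subgaussian. Put $\M_m=2+\sum_{0\le j<m}e^{\alpha(j-m)+M_j}$, with the last
block cut at $m$. Each moment of $\M_m$ is bounded uniformly in $m$, and
\begin{equation}\label{past}
[G_{0,m}(e^{-m}z)]\ll\M_m,\qquad
|G_{0,m}(ie^{-m}t)-G_{0,m}(0)|\ll\log\M_m\quad(|t|\le e).
\end{equation}

\begin{lemma}\label{apriori}
There are an absolute $\theta_0$ and an $a_0=a_0(\alpha)$ with
$p(n,a_0)\gg e^{-\theta_0n}$ for $n\ge0$.
\end{lemma}
\begin{proof}
Let $H=G-\E G$. For $\Re z\asymp e^{-k}$ the variance of $H(z)-H(e^{-k})$ is
$O(\log(2+e^k|z|))$. By covering and Cauchy's estimate, there is an absolute $M$
such that the hypothesis of Lemma \ref{gamma}(a) holds for all
$c\in[e^{-k-1},e^{-k}]$ with probability at least $\frac12$. These events are
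symmetric and convex. Royen's theorem \cite{Roy} says that the centred Gaussian
measure of an intersection of such sets is at least the product of their
measures. So for an absolute $A$, with probability $\gg2^{-n}$, the transform
$z^{-A}e^H$ is nonnegative on $[1,e^n]$. On $[0,1]$ this is automatic.

Let $h(v)=Av^{-1}1_{v\ge2}$. For large $a_0$ we have $A/v\le a_0\varpi+h$, so our
event is contained in $E(n,a_0)^h$. For $0\le\tau\le n$ the shift has
$\E\xi^2\le A^2n$. Now apply Cauchy--Schwarz to \eqref{CM}.
\end{proof}

The next two lemmas show that nonnegativity forces growth. Their constants do not
depend on $\alpha$. Let $0<\eps_1<\frac1{10}$, $n_1=\eps_1n$ and
$1\le a\le e^{\alpha n_1/2}$. Let $Y^\tau$ have transform
$e^{-az^\alpha+G_{0,\tau}}$, so $Y^\tau=Y_a$ on $[0,e^\tau]$, and put
$I_\tau=\|Y^\tau\|_2^2$. Given $J,K\ge1$, call $\tau$ \emph{flat} if
$$|e^{G_{0,\tau}(it)}|^2\ge e^{\tau-K}I_\tau\qquad\text{for }|t|\le Je^{-\tau}.$$
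Call an integer $j$ \emph{steady} if it is flat, at least half of $[j,j+1]$ is
flat, and $(\int_0^{e^n}Y_a)^2\ge e^{j-K}I_j$.

\begin{lemma}\label{flat}
Given $C,J,\eps$ there is $K$, independent of $\eps_1$, with the following
property. For large $n$, the probability that $E(n,a)$ holds and more than
$\eps n$ integers in $[n_1,n]$ are not steady is $O(e^{-Cn})$.
\end{lemma}
\begin{proof}
Let $m_j'(t)$ be the supremum of $e^{-j}|G_{j,j+1}'(z)|$ over $|z-it|\le Je^{-j}$.
It is uniformly subgaussian. Put $m_0=0$ and $m_{j+1}=(m_j+m_j')/e$, so that
$|G_{0,j}'|\le e^jm_j(t)$ on the same disc. Let $\langle\cdot\rangle_j$ be the
average over $t$ with weight $|\hat Y^j(it)|^2$, and put
$U_j=e^{m_j(0)}+\langle e^{m_j}\rangle_j$. By Jensen's inequality,
$$\langle e^{m_{j+1}}\rangle_{j+1}\le
\big\langle e^{m_j/e+m_j'}|e^{G_{j,j+1}}|^2\big\rangle_j\,
\big\langle|e^{G_{j,j+1}}|^{-2}\big\rangle_j.$$
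Hence $\E[U_{j+1}|\F_j]\ll U_j^{1/2}$, and so
$\E\prod_{j\le n}U_j^{1/2}\le e^{O(n)}$. Let $l$ be a large constant integer.
Outside probability $e^{-Cn}$, we have $U_j\le l$ for all but $\eps n/3$ values
of $j$.

Fix $j\in[n_1,n-2l]$, and put $r=e^j$, $\rho=e^{j+l}$, $\gamma=e^{-l^2}$ and
$\tilde Y=Y^{j+2l}$. Given $\F_j$, each of the following fails with probability
$O(\gamma)$:
\begin{enumerate}
\item $\|e^{-u/r}\tilde Y\|_2^2\ge\gamma\|e^{-u/r}Y^j\|_2^2$ and
$\|e^{-u/2r}\tilde Y\|_2^2\le I_j/\gamma$;
\item $|G_{j,j+2l}(1/r)|\le l^2$;
\item for at least half of the $\tau\in[j,j+1]$, both $I_\tau\le I_j/\gamma$ and
$\sup_{|t|\le J/r}|G_{j,\tau}(it)|\le l^2$;
\item $\int_0^{2\rho}|Y_a|\ge\gamma\sqrt\rho\,\|Y_a\|_{L^2[0,\rho/4]}$.
\end{enumerate}
The first three follow from Plancherel, Jensen and Markov, since the Gaussian
variables involved have bounded mean and variance. For (4), condition on
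$\F_{j+l}$. Below $2\rho$ the function $Y_a$ is affine in the remaining noise.
For $\frac32\rho\le u<2\rho$ its variance is
$\int\kappa_{j+l,\infty}(v)Y_a(u-v)^2dv\gg\rho^{-1}\int_0^{\rho/4}Y_a^2$. So
$|Y_a(u)|<4\gamma\rho^{-1/2}\|Y_a\|_{L^2[0,\rho/4]}$ has probability $O(\gamma)$.
Apply Markov's inequality to the measure of the set of such $u$.

These conditions are $\F_{j+2l}$-measurable. Let $N$ count the $j$ for which one
of them fails. H\"older's inequality over the residue classes modulo $2l$ gives
$\E e^{lN/2}\le e^{O(n)}$, uniformly in $l$. So if $l$ is large, $N\le\eps n/3$
outside probability $e^{-Cn}$.

Suppose that $E(n,a)$ holds, $U_j\le l$, and (1)--(4) hold. Since
$\Re(r^{-1}+it)^\alpha\le\Re(it)^\alpha+r^{-\alpha}$ and $a\le r^\alpha$,
$$\|e^{-u/r}Y^j\|_2^2\ge e^{-2}I_j\langle e^{-2m_j}\rangle_j\ge\gamma I_j.$$
By (1), $\int_0^{\rho/4}Y_a^2\ge(\gamma^2-e^{-e^l/4}/\gamma)I_j$. By (4),
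$\int_0^{2\rho}Y_a\ge\gamma^2\sqrt{rI_j}$. Now $\tilde Y\ge0$ up to $e^{2l}r$, and
(1) bounds the rest of its Laplace integral. Therefore
$$e^{G_{0,j+2l}(1/r)}\ge\int e^{-u/r}\tilde Y
\ge\big(\gamma^2e^{-2e^l}-\gamma^{-1/2}e^{-e^{2l}/2}\big)\sqrt{rI_j}
\gg_l\sqrt{rI_j}.$$
Together with (2), (3) and $m_j(0)\le\log l$, this shows that $j$ is steady for a
suitable $K$.
\end{proof}

\begin{lemma}\label{growth}
For each $C$ there is $s\in(0,\frac12)$, independent of $\alpha$, such that for
$1\le a\le e^{\alpha sn}$,
$$\P\Big(E(n,a),\ \min\Big(e^{G_{0,n}(0)},\int_0^{e^n}Y_a\Big)<e^{(1+s)n}\Big)
\ll e^{-Cn}.$$
\end{lemma}
\begin{proof}
We construct a supermartingale. Let $R$ be large, $\beta=R\log R$, and
$$\nu(x)=\log(1+e^{3x/2}),\qquad
\varphi(x)=R\int_0^\infty e^{-v}(1-e^{-v/R})\nu(x+v)\,dv.$$
With absolute constants, the definitions give
$$x/2\le\varphi\ll Re^x,\qquad 0<\varphi'\le\tfrac32\varphi,\qquad
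0\le\varphi''\le\tfrac32\varphi'\ll\min(1,(1+|x|)e^x)\ll\sqrt\nu.$$
Integration by parts gives
$\varphi-2\varphi'+\varphi''=\nu-R^{-1}\int_0^\infty e^{-v-v/R}\nu(x+v)dv$. The
subtracted term is $\ll R^{-1}\min(e^x,1+|x|)$. It is at most $\nu/2$ for
$x\ge-\log R$, while for $x<-\log R$ we have $\varphi'\gg e^x\log R$. Thus
\begin{equation}\label{phi}
\varphi-2\varphi'+\varphi''\ge\nu/2-O(\varphi'/\beta).
\end{equation}

Put $x_\tau(t)=2\Re G_{0,\tau}(it)-2\tau$ and $t_1=e^{-n_1/2}$. For $\tau\ge n_1$
define
$$H(w)=e^\tau\!\int_{-t_1}^{t_1}\varphi(x_\tau-w)dt,\quad
Q(w)=e^\tau\!\int_{-t_1}^{t_1}\nu(x_\tau-w)dt,\quad
V_\tau=\int_{\mathbb R}e^{-\gamma H(w)-\beta w}dw,$$
where $\gamma\le\frac1{20}$ is a small absolute constant. If $\bar x$ is the mean
of $x_\tau$ on $[-t_1,t_1]$, then $H(w)\ge e^\tau t_1(\bar x-w)$. So for large $n$
we have $V_\tau\ll e^{-\beta\bar x}$, and $\E V_{n_1}\le e^n$ if $\eps_1$ is small
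in terms of $R$.

The process $x_\tau(t)$ has drift $-2+\Re\hat b(ie^\tau t)$ and variance rate
$2+2\Re\hat b(2ie^\tau t)$. By It\^o's formula and \eqref{phi}, the drift of $H(w)$
is at least $Q/2-O(|H'|/\beta+\sqrt Q)$. Here the terms with $\hat b$ are bounded
by Cauchy--Schwarz. By Plancherel, the variance rate of $H(w)$ is
$$4e^{2\tau}\int b_\tau(v)\Big(\int_{-t_1}^{t_1}\varphi'(x_\tau-w)\cos(tv)dt\Big)^2dv\ll Q.$$
So $e^{-\gamma H}$ has drift at most
$e^{-\gamma H}(-\gamma Q/4+O(1+\gamma|H'|/\beta))$. Integration by parts gives
$\int\gamma|H'|e^{-\gamma H-\beta w}dw=\beta V_\tau$.

Define $w_\tau$ by $H(w_\tau)=\beta$. Since $|H'|\le\frac32H$, the integrand of
$V_\tau$ decays at rate at least $\beta/2$ on $w\ge w_\tau-1$. Hence at least half
of $V_\tau$ comes from $w\le w_\tau$, where $Q(w)\ge Q(w_\tau)$. We conclude that,
for an absolute $C_0$,
$$V_\tau\exp\int_{n_1}^\tau\Big(\frac\gamma8Q(w_{\tau'})-C_0\Big)d\tau'$$
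is a nonnegative local supermartingale. Outside probability $e^{-Cn}$ it never
exceeds $e^{(C+1)n}$.

The bound $\varphi\ll Re^x$ gives $e^{w_\tau}\ll e^{-\tau}I_\tau/\log R$. Choose $J$
with $\gamma J/24\ge C+C_0+2$, take $K$ from Lemma \ref{flat} with
$\eps=\frac1{10}$, and then take $R$ large in terms of $K$. At a flat time we then
have $x_\tau(t)\ge w_\tau$ for $|t|\le Je^{-\tau}$, so $Q(w_\tau)\ge J$.

Work on $E(n,a)$ and discard probability $O(e^{-Cn})$. The flat times in
$[n_1,0.9n]$ have measure at least $n/3$, so $V_\tau\le e^{-n}$ on $[0.9n,n]$. Since
$V_\tau\gg_Re^{-\beta w_\tau}$, we get $I_\tau\gg e^{\tau+n/\beta}$ on this interval.
Apply Lemma \ref{flat} again with a very small $\eps$ to find a steady
$j\in[(1-\eps)n,n]$. Then $\int_0^{e^n}Y_a$ and $e^{G_{0,j}(0)}$ both exceed
$e^{n+n/3\beta}$. If $\eps$ is small enough, Gaussian tails give
$G_{j,n}(0)\ge-n/12\beta$ for all such $j$, outside probability $O(e^{-Cn})$. Take
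$s=\min(1/4\beta,\eps_1/2)$.
\end{proof}

From now on fix $s$ corresponding to $C=2\theta_0+6$, and put
$$\alpha=s/4,\qquad\eta=\alpha^2s/(100(\theta_0+1)).$$
Also fix an integer $d$ that is large in terms of these constants.

Let $G_-=\sum_{j<0}(G_{j,j+1}-G_{j,j+1}(0))$. It is independent of $G$, and its size
has all moments. Let $q(n)$ be the probability that $e^{-z^\alpha+G_-+G}$ is
nonnegative on $[0,e^n]$. By scaling,
\begin{equation}\label{pq}
p(n,a)\le2q(n-\alpha^{-1}\log(a+C)),\qquad q(n)\le\E\,p(n,1+[G_-]).
\end{equation}
Define
$$\theta=\liminf_{n\to\infty}\frac{-\log q(n)}n\le\theta_0,\qquad
\vartheta=\theta+\frac s{20},\qquad
q^*(n)=\sup_{0\le k\le n}e^{-\vartheta(n-k)}q(k).$$
For $a\ge1$ and $k\ge0$ these definitions give
\begin{equation}\label{qstar}
p(n-k,a)\ll a^{\vartheta/\alpha}e^{\vartheta k}q^*(n),\qquad
q^*(k)q^*(n-k)\ll e^{sk/10}q^*(n)\quad(k\le n).
\end{equation}
In place of conditioning on $E(n,a)$ we use the measure of mass $O(1)$ given by
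$$\P_{n,a}(A)=\frac{\P(A\cap E(n,a))}{a^{\vartheta/\alpha}q^*(n)},$$
and we write $\E_{n,a}$ for its integral.

\begin{lemma}\label{decouple}
If $\Omega$ is $\F_k$-measurable, or is independent of $\F_{n-k}$, then
$\E_{n,a}|\Omega|\ll e^{2\vartheta k/\ell}\|\Omega\|_\ell$ for $\ell\ge2$.
\end{lemma}
\begin{proof}
By \eqref{past}, $E(n,a)$ implies that
\begin{equation}\label{forget}
\exp\big(-(a+C\M_k)(e^kz)^\alpha+G_{k,\infty}(z)\big)
\text{ is nonnegative on }[0,e^n].
\end{equation}
Given $\F_k$, this has probability $p(n-k,a+C\M_k)$. So \eqref{qstar} and
Cauchy--Schwarz give the first case with $\ell=2$. For the second case use
$E(n,a)\subset E(n-k,a)$. For general $\ell$, apply this to $|\Omega|^{\ell/2}$ and
use H\"older's inequality.
\end{proof}

In particular, Minkowski's inequality gives $\E_{n,a}\M_n^\ell\ll_\ell1$. Call an
integer $l\ge1$ \emph{tall} if $\int_0^{e^{l-1}}|Y_a|\ge e^{(1+s)(l-1)}$ for
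$a=e^{\alpha s(l-1)}$. The inequality then holds for all smaller $a$. Lemmas
\ref{growth} and \ref{decouple} give
\begin{equation}\label{tall}
\P_{n,a}(l\text{ is not tall})\ll e^{-l}\qquad(l\le n,\ a\le e^{\alpha s(l-1)}).
\end{equation}

We next show that conditioning has little effect at high frequencies. In the
following two lemmas $0\le c\le1$, $0\le k\le\infty$, $r=\min(e^k,1/c)<\infty$ and
$L=L(t)=\min(r,1+1/|t|)$.

\begin{lemma}\label{tilt}
We have $\E_{n,a}|e^{G_{0,k}(c+it)}|^2\ll rL^{\vartheta+2}$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa_{0,k}$. For $\Re z\ge0$ we have
$\hat\kappa(z)=\int_0^k\hat b(e^\tau z)d\tau=\log\min(e^k,1+1/|z|)+O(1)$. So the
unconditional mean is $O(rL^2)$. Weighting $\P$ by $|e^{G_{0,k}(c+it)}|^2$ adds to
$G$ the transform $R$ of $2e^{-cv}\cos(tv)\kappa(v)$. We claim that
$e^{-CL^\alpha z^\alpha-R}$ is completely monotone. The weighted probability of
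$E(n,a)$ is then at most $p(n,a+CL^\alpha)$, and \eqref{qstar} proves the lemma.

Let $t_0$ be a large constant. If $L=r$ then $[R]\ll r^\alpha$. Otherwise the part
of $R$ with $e^\tau\le t_0L$ has size $O(L^\alpha)$. After rescaling the other part,
it suffices to treat $|t|\ge t_0$, $c\ge0$ and finite $k$.

Write $J=e^{-\hat\kappa}=1+\hat\rho$, where $\rho$ is smooth and supported in
$[1,\infty)$. For $|x|\le1$ and $j\ge1$ we have $|J(ix)|\ll|x|+e^{-k}$ and
$|\hat\kappa^{(j)}(ix)|\ll(|x|+e^{-k})^{-j}$, whence $|J^{(j)}(ix)|\ll|x|^{1-j}$.
Also $J-1$ and its derivatives decay rapidly. Invert $J'$ and $(z(J-1))'$, splitting
at $|x|=1/v$ and integrating by parts twice. This gives
$|\rho|+|\rho'|\ll w(v):=(1+v)^{-2}$.

Now $e^{-R(z)}=J(z+c+it)J(z+c-it)=1+\hat\rho_*(z)$. Since $w*w\ll w$, we have
$|\rho_*|\le Aw$ for an absolute $A$. One integration by parts gives
$|w*\rho_*|\ll w/|t|$. So $e^{2A\hat w-R}-1$ is the transform of a function that is
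at least $Aw-O_A(w/|t|)\ge0$. As $[\hat w]\ll1$, the claim follows.
\end{proof}

\begin{lemma}\label{noise}
If $g\in L^2$ is supported in an interval of length $V\ge1$, then
$$\E_{n,a}\big\|(g\,e^{G_{0,k}(c+it)})^\vee-g^\vee\big\|_\infty
\ll(Vr)^\eta\|gL^{\vartheta+2}\|_2.$$
\end{lemma}
\begin{proof}
Let $Z_j=(ge^{G_{0,\min(j,k)}(c+it)})^\vee$, and condition on $\F_j$. The gradient of
$Z_{j+1}(u)$ with respect to the next block of noise has squared norm at most
$(e^{-2cv}\kappa_{j,j+1})*|Z_{j+1}|^2(u)$. The conditional mean of $Z_{j+1}-Z_j$ is
$Z_j*\rho$, where $\|\rho\|_1+e^j\|\rho\|_\infty\ll e^{-ce^j}$. By Minkowski's
inequality, $\E[\|Z_{j+1}\|_2^\ell|\F_j]\ll_\ell\|Z_j\|_2^\ell$. The Gaussian
Poincar\'e inequality $\E|Z-\E Z|^\ell\ll_\ell\E|\nabla Z|^\ell$ \cite{Pis} and
Young's inequality now give
$$\|Z_{j+1}-Z_j\|_\ell\le\Xi_j\,e^{j/\ell-ce^j}e^{-j/2}\|Z_j\|_2,$$
where $\Xi_j$ is $\F_{j+1}$-measurable and $\E\Xi_j^\ell\ll_\ell1$. For functions with
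spectrum in an interval of length $V$, Nikolskii's inequality says
$\|\cdot\|_\infty\ll V^{1/\ell}\|\cdot\|_\ell$. By Cauchy--Schwarz and Lemmas
\ref{decouple} and \ref{tilt}, for large $\ell$ we obtain
$$\E_{n,a}\|Z_{j+1}-Z_j\|_\infty\ll(Ve^j)^\eta e^{-ce^j}\|gL^{\vartheta+2}\|_2.$$
Sum this over $j<k$.
\end{proof}

The \emph{state} $U_m$ at time $m$ is defined by
$$\hat U_m(z)=\exp\big(-a(e^{-m}z)^\alpha+G_{0,m}(e^{-m}z)-G_{0,m}(0)\big).$$
Let $E^U(n)$ be the event that $\hat Ue^G$ is nonnegative on $[0,e^n]$. Given $\F_m$,
the event $E(m+n,a)$ is $E^{U_m}(n)$ for the rescaled later noise. Put
$\|U\|_*=\|(1+|t|)^{2\eta}\hat U(it)\|_2$. Let $\S_M$ be the set of states that are
nonnegative on $[0,1]$ and have $[\log\hat U]$, $\|U\|_\infty$ and $\|U\|_*$ all at
most $M$. For such states $E^U(n)\subset E(n,M)$.

\begin{lemma}\label{states}
For fixed $a\ge1$, we have $\sup_{m\ge1}\P_{m,a}(U_m\notin\S_M)\to0$ as $M\to\infty$.
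\end{lemma}
\begin{proof}
The size is at most $a+C\M_m$, which has bounded mean. For integers $0\le j\le m$
put $k=m-j$. Let $g_j$ be the restriction of $\hat U_j(it)$ to $1\le|t|<e$. We drop
the upper restriction if $j=0$, and the lower one if $j=\lfloor m\rfloor$. With
$Z_j=(g_je^{G_{j,m}(ie^{-j}t)})^\vee$ we have
$U_m(u)=\sum_je^{k-G_{j,m}(0)}Z_j(e^ku)$. Hence
$$\|U_m\|_\infty+\|U_m\|_*\le\sum_je^{(1+2\eta)k-G_{j,m}(0)}\Omega_j,\qquad
\Omega_j=\|Z_j\|_\infty+e^{-k/2}\|Z_j\|_*.$$
Condition on $\F_j$ and apply Lemmas \ref{tilt} and \ref{noise} to the event
\eqref{forget} at time $j$, splitting $g_0$ dyadically. By \eqref{past} and
\eqref{qstar},
$$\E[1_{E(m,a)}\Omega_j]\ll e^{\eta k}q^*(k)\,\E[1_{E(j,a)}\M_j^{O(1)}]
\ll e^{(\eta+s/10)k}q^*(m).$$
So $\sum_je^{-sk/2}\Omega_j$ has bounded mean.

If $a+C\M_j\le e^{\alpha sk}$, then Lemma \ref{growth} applies to \eqref{forget}.
A high moment of $\M_j$ handles the opposite case. Together these give
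$\P_{m,a}(G_{j,m}(0)<(1+s)k)\ll e^{-k}$. For bounded $k$, Lemma \ref{decouple} bounds
the mean of $|G_{j,m}(0)|$. So outside a set of small measure,
$G_{j,m}(0)\ge(1+s)k-O(1)$ for all $j$, which completes the proof.
\end{proof}

To join a state to a nonnegative future, we imitate a stable kernel by a shift.
Choose $0\le h\le2\varpi$ that vanishes near $0$, equals $\varpi$ on $[1,\infty)$, and
has $\int v^j(h-\varpi)dv=0$ for $1\le j\le d$. One can cut $\varpi$ off very near $0$
and correct the moments by a small polynomial on $[\frac12,1]$. Given $A$, put
$h_\delta(v)=A\delta^{-1-\alpha}h(v/\delta)$, and define a probability measure
$\rho_\delta$ by
\begin{equation}\label{rho}
\hat\rho_\delta=e^{\hat h_\delta-\hat h_\delta(0)}=e^{-Az^\alpha+e_\delta},\qquad
e_\delta(z)=A\delta^{-\alpha}\int_0^1(e^{-\delta zv}-1)(h-\varpi)\,dv.
\end{equation}
For $\Re z\ge0$ we have $|e_\delta|+|ze_\delta'|\ll A\delta^{-\alpha}|\delta z|^{d+1}$.

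As $\delta\to0$, $\rho_\delta\to\psi_A$ in total variation. Indeed, the two laws share
the compound Poisson factor of jumps above any fixed $\eps$. That factor is
absolutely continuous apart from an atom of mass $o_{\eps\to0}(1)$, and the
cofactors converge weakly.

Let $\xi$ correspond to the shift by $h_\delta$ on $\tau\ge0$. Its part from
$[j,j+1]$ has variance $O_A(e^{-2\alpha j})$, and vanishes unless $e^j\gg\delta$.
Convexity, with weights proportional to $e^{-\alpha j}$, and Lemma \ref{decouple} give
\begin{equation}\label{cost}
\E_{n,a}(e^{|\xi|}-1)\ll_A(1+\delta)^{-\alpha/2}.
\end{equation}

\begin{lemma}\label{glue}
Fix $a,M\ge1$ and put $A=M+a+1$. Let $E_\delta^U(n)$ be the event that
$\hat U\hat\rho_\delta e^G$ is nonnegative on $[0,e^n]$. Uniformly in $n$ and
$U\in\S_M$,
$$\lim_{\delta\to0}\P_{n,a}(E_\delta^U(n)\text{ fails})=0,\qquad
\lim_{k\to\infty}\P_{n,a}(E^U(k)\setminus E^U(n))=0.$$
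\end{lemma}
\begin{proof}
The function $\hat Ue^{-Mz^\alpha}$ is the transform of a probability measure. This
measure is a convolution factor of $\psi_{2M}$, so it gives mass $\gg_M1$ to
$[0,\frac14]$. Hence on $E(n,a)$, for $1\le u\le e^n$, the inverse transform of
$\hat Ue^{-Az^\alpha+G}=(\hat Ue^{-Mz^\alpha})\hat\psi_1\hat Y_a$ is
\begin{equation}\label{margin}
\gg_Mu^{-1-\alpha}\int_0^{u/2}Y_a.
\end{equation}
By \eqref{tall}, outside $\P_{n,a}$-measure $\eps$ this is $\gg_\eps u^{3s/4}$ throughout.

Replacing $e^{-Az^\alpha}$ by $\hat\rho_\delta$ adds an error $Z$. For $u\le e^l$ it
equals $(ge^{G_{0,l}(it)})^\vee$, where $g=\hat U(\hat\rho_\delta-\hat\psi_A)$. Apply
Lemma \ref{noise} on dyadic ranges of $t$ to get
$$\E_{n,a}\sum_{l\ge1}e^{-sl/2}\sup_{u\le e^l}|Z|\ll_M\|\rho_\delta-\psi_A\|_{TV}
+\sup_t|(\hat\rho_\delta-\hat\psi_A)(it)|(1+1/|t|)^{\vartheta+2}.$$
By \eqref{rho}, this is finite for each $\delta$ and tends to $0$ with $\delta$. On
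$[0,1]$ our function is $U*\rho_\delta\ge0$. The first limit follows.

For fixed $\delta$, the same bounds show that a negative value in $[e^k,e^n]$ has
measure $o_{k\to\infty}(1)$. Since $E^U(k)\subset E_\delta^U(k)$, the set
$E^U(k)\setminus E_\delta^U(n)$ also has measure $o_{k\to\infty}(1)$. For large $\delta$,
\eqref{CM} and \eqref{cost} give
$\P(E_\delta^U(n))-\P(E^U(n))\ll\delta^{-\alpha/2}q^*(n)$. Let $k\to\infty$ and then
$\delta\to\infty$.
\end{proof}

\begin{lemma}\label{common}
Given $a\ge1$ and $\eps>0$, there are $c,\Delta,M'>0$ and $\S^*\subset\S_{M'}$ with
the following properties.

(a) Let $m\ge\Delta$, and let $w\in[0,1]$ be $\F_{m-\Delta}$-measurable with
$\E_{m,a}w\ge\eps$. Then $\E_{m,a}[w1_{U_m\in\S^*}]\ge c$.

(b) If $\E_{n,a}1\ge\eps$ and $U,U'\in\S^*$, then
$\P(E^U(n)\cap E^{U'}(n))\ge cq^*(n)$.
\end{lemma}
\begin{proof}
Choose $M$ and then $\delta$ so that the exceptional measures in Lemma \ref{states}
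and in the first part of Lemma \ref{glue} are at most $\eps/4$. Rescale time $m$ to
time $0$, and split the shift by $h_\delta$ into its parts with $\tau<0$ and $\tau\ge0$.

The first part involves only a bounded range $-\Delta\le\tau<0$. It convolves the
state with a fixed probability measure $\rho^-$, with $[\log\hat\rho^-]\le2A$. Take
$\S^*=\S_M*\rho^-$. This part preserves $w$ and $E(m,a)$, and by Lemma \ref{decouple}
its variable $|\xi|$ has bounded $\E_{m,a}$-mean. So \eqref{CM} gives (a).

The second part turns $E^{U*\rho^-}(n)$ into $E_\delta^U(n)$. Two events of the latter
kind hold together on a set of $\P_{n,a}$-measure at least $\eps/2$. So \eqref{CM} and
\eqref{cost} give (b).
\end{proof}

\begin{lemma}\label{order}
We have $\theta>\frac18$ and $q^*(n)\asymp e^{-\theta n}$. For some constant $a_1$ and
all $a\ge a_1$, we have $p(n,a)\asymp_ae^{-\theta n}$.
\end{lemma}
\begin{proof}
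By \eqref{forget} and the moments of $\M_m$, we have
$p(m+n,a)\ll a^{2\vartheta/\alpha}q^*(m)q^*(n)$. With \eqref{pq} and the definition of
$q^*$, this gives $q^*(m+n)\ll q^*(m)q^*(n)$.

For the reverse inequality, choose $m'\le m$ with
$e^{-\vartheta(m-m')}q(m')\ge q^*(m)/2$, and choose $n'$ likewise. Then
$q(m')\ge q^*(m')/2$. By \eqref{pq} and \eqref{qstar},
$$q(m')\le p(m',a_1)+o_{a_1\to\infty}(1)\,q^*(m').$$
So $p(m',a_1)\gg q^*(m')$ for a suitable constant $a_1$, and the same holds for $n'$.
Lemma \ref{common} with $w=1$ and $U=U'$ gives $q^*(m'+n')\gg q^*(m')q^*(n')$. This is
trivial if $m'<\Delta$. Hence $q^*(m+n)\gg q^*(m)q^*(n)$.

Thus $\log q^*$ is additive up to $O(1)$, and so is linear up to $O(1)$. Its slope is
$-\theta$, by the definitions of $\theta$ and $q^*$. Since $\vartheta>\theta$, we must
have $m'=m-O(1)$. Monotonicity in $n$ then gives $p(n,a_1)\gg e^{-\theta n}$. Finally,
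$G_{0,n}(0)$ is normal with mean $n/2$ and variance $n$, so Lemma \ref{growth} gives
$\theta\ge\frac12(\frac12+s)^2$.
\end{proof}

\begin{lemma}\label{limit}
If $a\ge a_1$ and $\mathcal B\in\F_{k_0}$ for some $k_0$, then
$F(n)=e^{\theta n}\P(\mathcal B\cap E(n,a))$ converges as $n\to\infty$ through the reals.
\end{lemma}
\begin{proof}
Fix $\eps>0$ and $m\ge1$. No constant below depends on $m$. For any time $n$ write
$n^{(1)}=n$ and $n^{(2)}=n+m$. Consider
$$\mu_1=(1+\eps)w_1\P,\qquad\mu_2=e^{\theta m}w_2\P,\qquad
F_i(n)=e^{\theta n}\mu_i(E(n^{(i)},a)),$$
starting from $w_i=1_{\mathcal B}$. We repeatedly lower $w_1$ and $w_2$ so that $F_1$ and
$F_2$ drop by nearly equal amounts. Apply Lemma \ref{common} with a small $\eps'$, and
let $k$ be large.

Suppose that at time $\tau$ each $w_i$ is $\F_{\tau^{(i)}-\Delta}$-measurable and has
$\E_{\tau^{(i)},a}w_i\ge\eps'$. By Lemma \ref{common}(a) there are probability measures
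$\nu_i$ with $c'e^{-\theta\tau}\nu_i\le\mu_i$, where $c'=c'(\eps')>0$, such that $\nu_i$
has an $\F_{\tau^{(i)}}$-measurable density and is carried by
$\{U_{\tau^{(i)}}\in\S^*\}$. Weight $c'e^{-\theta\tau}\nu_1$ by the $\nu_2$-probability of
those states $U'$ for which the rescaled noise after $\tau^{(1)}$ lies in $E^{U'}(k)$.
Subtract the result from $\mu_1$, and treat $\mu_2$ symmetrically.

For $n\ge\tau+k$, the second part of Lemma \ref{glue}, with $a=M=M'$, shows that both
$F_i(n)$ drop by
$$c'e^{\theta(n-\tau)}\iint\P\big(E^U(n-\tau)\cap E^{U'}(n-\tau)\big)\,
\nu_1(dU)\nu_2(dU')+o_{k\to\infty}(1).$$
By Lemma \ref{common}(b), the main term is bounded below independently of $k$. Start
at $\tau=k_0+\Delta$ and repeat at intervals of $k+\Delta$. Since the $F_i$ are bounded,
after $O_{\eps'}(1)$ rounds some $i$ has $\E_{\tau^{(i)},a}w_i<\eps'$. By \eqref{forget}
and Cauchy--Schwarz, $F_i(n)\ll\sqrt{\eps'}$ from then on.

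Take $\eps'$ small and then $k$ large. We obtain $n_0$, independent of $m$, such that
one of the inequalities
$$F(n+m)\le(1+\eps)F(n)+\eps^2,\qquad F(n+m)\ge(1+\eps)F(n)-\eps^2$$
holds for all $n\ge n_0$. The second says that $F-\eps$ grows by a factor $1+\eps$ at
each step. As $F$ is bounded, it forces $F\le\eps$ on $[n_0,\infty)$. So in both cases
$F(n+m)\le F(n)+O(\eps)$, and hence $\limsup F\le\liminf F$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{window}}
Let $y\ge y_0$, where $y_0$ is a large constant, and put
$\zeta(w,y)=\prod_{p\le y}(1-p^{-w})^{-1}$. For $\frac25\le\beta\le\frac45$, Chebyshev's
bounds give $\sigma_\beta^2:=(\log\zeta)''(\beta,y)\asymp y^{1-\beta}\log y$. The third
derivative is $O(\sigma_\beta^2\log y)$ on $\Re w=\beta$. Lemma 8 of \cite{HT} implies,
for each fixed $D'$,
\begin{equation}\label{HT}
\frac{|\zeta(\beta+i\tau,y)|}{\zeta(\beta,y)}\ll
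\begin{cases}\exp(-c\sigma_\beta^2\tau^2),&|\tau|\le1/\log y,\\
\exp(-y^{1/6}),&1/\log y\le|\tau|\le y^{D'}.\end{cases}
\end{equation}
Write $w=\frac12+z/\sigma$, and define
$$K_y(z)=\frac{e^{\mu z/\sigma}\zeta(w,y)}{2w\,\zeta(\frac12,y)},\qquad
H_j^y(z)=-\sum_{\substack{p>y\\ e^j\le(\log p)/\sigma<e^{j+1}}}\log(1-f(p)p^{-w}).$$
Define a Brownian motion by $dB(v)/\sqrt v=\int_\tau\sqrt{b_\tau(v)}\,W(dv\,d\tau)$, and
include $y=\infty$ by setting
$$K_\infty(z)=e^{z^2/2},\qquad
H_j^\infty(z)=\int_{e^j}^{e^{j+1}}\Big(e^{-zv}\frac{dB(v)}{\sqrt v}+e^{-2zv}\frac{dv}{2v}\Big).$$
In all cases put
$$H^y=\sum_{j<0}(H_j^y-H_j^y(0))+\sum_{j\ge0}H_j^y,\qquad\hat X_y=K_ye^{H^y},\qquad
A_y(T)=\{X_y\ge0\text{ on }(-\infty,T]\}.$$
Then $X_\infty$ is a positive multiple of $X$. For finite $y$,
\begin{equation}\label{X}
X_y(u)=\frac{\sigma\,S(N)}{2\sqrt N\,\zeta(\frac12,y)}\exp\Big(-\sum_{j<0}H_j^y(0)\Big),
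\qquad N=e^{\mu+\sigma u}.
\end{equation}
So $P(x,y)=\P(A_y(\lambda))$ and $\Phi(\lambda)=\P(A_\infty(\lambda))$. To handle $y<y_0$
we also allow finitely many \emph{signed models}. These have $y=y_0$ and arbitrary
prescribed signs at $p\le y_0$, with the corresponding Euler factors in $K_y$.

\begin{lemma}\label{couple}
The signs can be constructed so that $H_j^y$ is $\F_{j+1}$-measurable and the following
holds. If $L=\sigma e^j>\log y$, then outside probability $O(e^{-c\sqrt L})$ the function
$H_j^y-H_j^\infty$ and its first $d+1$ derivatives are $O((1+|z|)e^{-c\sqrt L})$ on
$\Re z\ge0$.
\end{lemma}
\begin{proof}
The process $\int_{e^j}^{e^{j+\tau}}dB/\sqrt v$, for $0\le\tau\le1$, is a Brownian motion.
Continue it using the auxiliary randomness. Obtain the numbers $f(p)/\sqrt p$ of this
block, in order, as its increments between successive exit times. The step for $p$
takes a time with mean $1/p$ and variance $O(p^{-2})$. By Kolmogorov's inequality and
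the prime number theorem, the primes up to $e^{\sigma v}$ take time
$\log v-j+O(e^{-c\sqrt L})$, uniformly in $v$, outside the stated probability. The
modulus of continuity of Brownian motion then bounds the difference between the two
partial sums by $e^{-c\sqrt L}$, with a smaller $c$. Now sum by parts. Squares of primes
are handled by the prime number theorem, and higher powers trivially.
\end{proof}

Put $\Theta=H^y-G$, so that
$$\Theta=\sum_{j<0}(H_j^y-H_j^y(0))+\sum_{j\ge0}(H_j^y-H_j^\infty)+H_*.$$
Here $H_*$ is the transform of an $\F_0$-measurable Gaussian noise with bounded drift,
supported on $[1,2]$. Let $\Theta_l$ omit the terms with $j\ge3\log l$. Let $S^\flat(I)$
be the sum of $f$ over the integers in $I$ with no prime factor up to $y$.

Choose $C_1$ and $D_1$ large in terms of $\vartheta$, with $C_1$ fixed before $d$. Then
choose $D_0$ large, put $\eta'=\eta/20D_0$, and choose $D$ large. Call an integer $l$
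\emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] For $j\le l$, the functions $G_{j,j+1}$, $H_j^y$ and $H_j^\infty$, evaluated
at $e^{-j}z$, are $(l+|j|)^{2/3}$-bounded. Also $H_*$ is $l^{2/3}$-bounded.
\item[(R2)] The bounds of Lemma \ref{couple} hold for all $j\le l$ with
$\sigma e^j\ge\max(l^3,\log^2y)$.
\item[(R3)] $\Re\Theta_l(z)\le\eta'l+D\log\min(2+|z|,y)$ for $0\le\Re z\le1$ and
$|\Im z|\le e^l$.
\item[(R4)] If $l\ge\log y$, then $|\sum_{j<l}H_j^y(z)|\le D_1l+\frac14\log(3+|z|)$ for
$1\le\Re z\le\sigma$, and $|S^\flat(I)|\le e^{D_1l}\sqrt N(\#I/N)^{1/10}$ for all
intervals of integers $I\subset[N,2N]$ with $\log N\le\sigma e^l$.
\item[(R5)] $\int_{(e^{-l})}|e^{-z^\alpha+G}||dz|\le e^{C_1l}$ and
$G_{0,l}(e^{-\eta l/\alpha})\ge-l/2$.
\end{enumerate}
For $y=\infty$, (R2) and (R4) are void.

\begin{lemma}\label{regular}
Uniformly in $y$, $n\ge0$ and $a\ge1$, we have
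$\P_{n,a}(l\text{ is not regular})\ll e^{-(\theta+1)l}$.
\end{lemma}
\begin{proof}
For the integral in (R5), use Lemma \ref{tilt} and Markov's inequality. The other
conditions are $\F_{l+1}$-measurable. By Lemma \ref{decouple} it suffices that each
fails with probability $O(e^{-(4\vartheta+2)l})$.

For (R1) this follows by covering, for (R2) from Lemma \ref{couple}, and for the rest
of (R5) from a Gaussian tail bound. The mean and squared subgaussian norm of
$\Theta_l(z)$ are $O(\log l+\log\min(2+|z|,y))$ within $l^{-3}$ of the region in (R3).
For the sum in (R4) they are $O(l)$ on $\Re z\ge\frac12$. Covering handles both.

It remains to treat $S^\flat(I)$. For squarefree $k$, let $r_k$ count the integers
$km^2$ in $I$. If $r_k\ge2$ then $r_k\ll\#I/\sqrt{kN}$. Bonami's inequality \cite{Bon}
says that $\|\sum a_kf(k)\|_8^2\le\sum7^{\omega(k)}a_k^2$, summed over squarefree $k$.
Hence
$$\|S^\flat(I)\|_8^2\ll\sum_{m\in I}7^{\omega(m)}
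+\frac{(\#I)^2}N\sum_{k\le2N}\frac{7^{\omega(k)}}k\ll(N\#I)^{1/2}(\log2N)^{24}.$$
So the eighth moments of $S^\flat(I)N^{-1/2}(\#I/N)^{-1/10}$, summed over all dyadic
$N$ and $I$ in range, total $e^{O(l)}$. Decomposing a general interval into dyadic ones
finishes the proof.
\end{proof}

For $l\ge0$ put $Q=(ye^l)^{D_0}$. Define $X_{y,l}$ by replacing $S(N)$ in \eqref{X} with
the mean of $S(Ne^{-v})$ over $0\le v\le Q^{-3}$. Its transform is $\K_le^G$, where
$$\K_l=K_ye^\Theta\,\frac{1-e^{-w/Q^3}}{w/Q^3}.$$
For $y=\infty$ we do not smooth. Put $\omega_0(z)=(2+|z|)^{-1}\log^{-2}(2+|z|)$. Below,
$k$ is an integer at least a large constant $k_1$, and \emph{$k$-regular} means that
every $l\ge k$ is regular.

\begin{lemma}\label{kernel}
On the $k$-regular event the following hold for $l\ge k$, including in the signed models.

(a) $|\K_l|+|\K_l'|\ll e^{\eta l}\omega_0(z)$ for $0\le\Re z\le1$.

(b) There is a real $g_l=O(k^C)$, supported on $[2,3]$, with $\hat g_l(0)\ll k^{3/4}$,
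such that $\log\K_l-\hat g_l$ vanishes at $0$ and has derivative $O(k^C|z|^d)$ for
$|z|\le1$, $\Re z\ge0$.

(c) $|X_y-X_{y,l}|\le1$ on $[e^l,e^{l+1}]$.

Moreover, if $y$ is large in terms of $k$, then
\begin{equation}\label{sharp}
|X_y(u)-X_{y,0}(u)|\le y^{-1}e^{cu}\hat X_y(c)\qquad(u\le y,\ 1\le c\le0.3\sigma).
\end{equation}
\end{lemma}
\begin{proof}
Let $l'=k+\lceil\log(3+|z|)\rceil$. By (R2), $\Theta-\Theta_{l'}$ and its first $d+1$
derivatives are $O(1)$. By (R1), those derivatives of $\Theta$ are $O(l'^C)$, and
$\Theta(0)\ll k^{2/3}\log k$. For (b), let $g_l$ be the polynomial of degree at most $d$
on $[2,3]$ whose transform has the required Taylor coefficients.

By (R3), $e^\Theta$ and its derivative are
$\ll e^{2\eta'k}(2+|z|)^{2\eta'}\min(2+|z|,y)^D$. For $|z|\le y^{D'}$, \eqref{HT} and
Cauchy's estimate give $|K_y|+|K_y'|\ll(2+|z|)^{-D-3}$. For $|z|>y^{D'}$, use
$|K_y|+|K_y'|\ll y^2/|z|$, and bound the smoothing factor and its derivative by
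$O((\sigma Q^3/|z|)^{4\eta'})$. Taking $D'$ large gives (a).

Now let $l'=l+\lceil\log y\rceil+2$, with $l=0$ in the case of \eqref{sharp}. By (R1) and
(R4),
\begin{equation}\label{rough}
\Big|\sum_jH_j^y(z)\Big|\le D_1l'+\tfrac12\log(3+|z|)\quad(1\le\Re z\le\sigma),\qquad
\sum_{j<0}H_j^y(0)\ll D_1l'.
\end{equation}
Since $D_0$ is large, it is enough to prove that
$$|S(N)-S(N')|\ll e^{D_1l'}Q^{-1/10}N^\beta\zeta(\beta,y)\qquad
(Ne^{-1/Q^3}\le N'\le N,\ \tfrac12\le\beta\le\tfrac45).$$
The left side is at most $\sum_m|S^\flat((N'/m,N/m])|$, over $y$-smooth $m$. The terms
with $N/m\ge Q$ are acceptable by (R4). The others contribute at most the sum, over
$j\le Q$, of the number of $y$-smooth integers in $(N'/j,N/j]$. If $l\le2\log y$, a
Fej\'er majorant and \eqref{HT} bound each count by
$$\ll Q^{-3}N^\beta\int_{|\tau|\le Q^3}|\zeta(\beta+i\tau,y)|\,d\tau\ll Q^{-3}N^\beta\zeta(\beta,y).$$
If $l>2\log y$, then $\log N\ge e^l>y^2$, and each count is at most
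$N^{1/4}\zeta(\frac14,y)\ll Q^{-3}\sqrt N$.
\end{proof}

We first compare the models up to a bounded value of $u$. Let $X'$ denote $X_\infty$ with
the blocks $H_j^\infty$, $j\ge k'$, deleted.

\begin{lemma}\label{saddle}
For each $k$ there is $R_1$ such that the following hold on the $k$-regular event, once
$y$ is large in terms of $k$. First, $X_y(u)>0$ if $u\le-R_1$ and
$\mu+\sigma u\ge y^{1/4}$. Second, $X_y-X_\infty\to0$ on compact sets as $y\to\infty$,
uniformly over the event.

The functions $X_\infty$ and $X'$ are positive on $(-\infty,-R_1]$, with deterministic
lower bounds on compact subsets. This uses (R1) only for the blocks they contain. It
remains true after a shift by $h_\delta$, with $R_1$ depending on $A$ but not on $\delta$.
\end{lemma}
\begin{proof}
Choose $\beta=\frac12+c/\sigma$ with $-(\log\zeta)'(\beta,y)=\mu+\sigma u$. Then
$c\ge|u|$ and $\beta\le\frac45$. Put $r=\sigma_\beta/\sigma\asymp y^{-c/2\sigma}$.
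Considering $c\le\sigma/\log y$ and $c>\sigma/\log y$ separately gives $rc\gg c^{1/3}$.
For $y=\infty$ take $c=|u|$ and $r=1$. By (R1),
$(H^y)'(c+it)\ll_kc^{-1}\log(2c)\log(3+|t|/c)$, so
$$|H^y(c+it)-H^y(c)|\ll_kc^{-1/4}(1+r^2t^2).$$
A shift by $h_\delta$ adds only $O(Ac^{\alpha-1}|t|)$ to this.

Invert $\hat X_{y,0}$ on $\Re z=c$, and divide by $e^{cu}\hat X_y(c)/r$. The range
$|t|>\sigma/\log y$ contributes $o(1)$. Indeed, by \eqref{HT} and \eqref{rough} the
integrand is negligible up to $|t|=y^{D'}$, and is $y^{O(1)}|t|^{-3/2}$ beyond that. In
the remaining range $e^{itu}K_y(c+it)/K_y(c)$ is $O(e^{-c'r^2t^2})$, and by Taylor's
theorem it is $e^{-r^2t^2/2}+o(1)$ for bounded $rt$. So the normalized integral is
$(2\pi)^{-1/2}+O_k(R_1^{-1/4})+o(1)$. With \eqref{sharp}, this gives the positivity
statements.

On the line $c=1$, (R1) and (R2) give $H^y-H^\infty\to0$ locally uniformly, and also
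$K_y\to K_\infty$. The same majorants and \eqref{sharp} give the convergence.
\end{proof}

\begin{lemma}\label{bounded}
Fix $a\ge1$, $\eps>0$ and a bounded interval. There are $k'$ and $y_1$ such that, for each
$R$ in the interval, some $\mathcal B\in\F_{k'}$ satisfies
$\P_{n,a}(A_y(R)\triangle\mathcal B)\le\eps$ for all $n\ge0$ and $y_1\le y\le\infty$.
Moreover $\Phi$ is continuous, $\Phi<1$, and $\Phi(\lambda)\to1$ as $\lambda\to-\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{regular} we may work on the $k$-regular event for a large fixed $k$. By
Kucheriaviy's theorem, a negative sum $S(N)$ with $\log N\le y^{1/4}$ has probability
$o(1)$. This event lies in $\F_0$, so Lemma \ref{decouple} lets us discard it.

Take $R_1$ large. Let $m$ be the minimum of $X'$ on $[-R_1,R]$, and put
$\mathcal B=\{m\ge0\}$. For large $k'$ and then large $y$, (R1) and Lemma \ref{saddle}
give $|X_y-X'|\le\eps':=e^{-k'^2}$ on $[-R_1,R]$. So $A_y(R)$ and $\mathcal B$ can differ
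only on the event $\mathcal C\in\F_{k'}$ where $|m|\le\eps'$ and the blocks of $X'$ obey
the bounds from (R1).

Let $h=1_{[2,R+R_1+3]}$, and let $X_t'=\sum_jt^jh^{*j}*X'/j!$ be the result of shifting
by $th$. On $\mathcal C$ we have $X'(u)\ll e^u$ for all $u$, and $h*X'\gg1$ on $[-R_1,R]$.
Take $t$ to be a large multiple of $\eps'$. Then on $\mathcal C$ the function $X_t'$ is
nonnegative on $(-\infty,R]$, and $X_{-t}'$ is not. The two nonnegativity events are
nested, and by \eqref{CM} their probabilities differ by $O(t)$. Thus
$\P(\mathcal C)\ll\eps'$, and $\P_{n,a}(\mathcal C)\ll e^{\vartheta k'}\sqrt{\eps'}$ is small.

The same argument for $X_\infty$ shows that, on the $k$-regular event, its minimum on
$[-R_1,R]$ is almost surely nonzero. This gives continuity. The limit at $-\infty$ follows
from Lemmas \ref{regular} and \ref{saddle}.

Suppose that $\Phi(\lambda)=1$, and take $h=1_{[2,3]}$. By \eqref{CM}, almost surely every
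shift of $X_\infty$ by $-th$ with $t\ge0$ is nonnegative on $(-\infty,\lambda]$. Its value
at $u\le\lambda$ is then a completely monotone function of $t$. So $h^{*j}*X_\infty(u)$ is
log-convex in $j$. For very negative $u$ this sequence is positive and decays faster than
any exponential, a contradiction.
\end{proof}

For large $u$ we need a bound that applies to random kernels. Let $\N_l$ be the supremum
of $|\int_{(e^{-l})}m(z)e^{G(z)+uz}dz|$ over $u\le e^{l+1}$ and over all $m$ that satisfy
\begin{equation}\label{class}
|m|+|m'|\le\min(1,|z|)^{\vartheta+3}\omega_0(z)
\end{equation}
on that line. On $j\le t\le j+1$, the function $m(z)(1+1/z)^{\vartheta+2}$ and its
derivative are $O(\omega_0(j))$. Write it as its value at $j$ plus the integral of its
derivative. This bounds $\N_l$ by a fixed mixture, of total mass $O(1)$, of the norms
$\|(ge^G)^\vee\|_\infty$ with $g=(1+1/z)^{-\vartheta-2}1_I$ and $|I|\le1$. So Lemma
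\ref{noise} gives $\E_{n,a}\N_l\ll e^{\eta l}$.

Call $l$ \emph{good} if it is tall and $\N_l\le e^{sl/4}$. Put $T=e^n$. Let $k^*$ be the
least $k\ge k_1$ such that the $k$-regular event holds and every integer in $(k,n]$ is
good. By \eqref{tall} and Lemma \ref{regular},
\begin{equation}\label{kstar}
\P_{n,a}(k^*=k)\ll e^{-sk/5}\qquad(a\le e^{\alpha s(k-1)}).
\end{equation}

\begin{lemma}\label{transfer}
For each $\eps>0$ there are $a\ge a_1$ and $R$ such that, for all large $T=e^n$,
$$\big|\P(A_y(T))-\P(A_y(R)\cap E(n,a))\big|\le\eps T^{-\theta}.$$
This is uniform over $y_0\le y\le\infty$ and the signed models.
\end{lemma}
\begin{proof}
We first show that, for $k\le n$,
\begin{equation}\label{incl}
A_y(T)\cap\{k^*=k\}\subset E(n,e^{4\eta k/\alpha}).
\end{equation}
Let $a=e^{\eta k}$ and $l\ge k$. The function $e^{-az^\alpha-\hat g_l}$ is completely
monotone, and $X_{y,l}\ge0$ up to $T$. So up to $T$ the function $Y_a$ is at least the
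inverse transform of $me^G$, where $m=e^{-az^\alpha}(1-\K_le^{-\hat g_l})$. For
$|z|\le1/a$ use Lemma \ref{kernel}(b). For $|z|>1/a$ use Lemma \ref{kernel}(a), together
with $|e^{-az^\alpha/2-\hat g_l}|\le e^{O(k^{3/4})}$ and
$|e^{-az^\alpha/2}|\le e^{-\sqrt a-|z|^\alpha}$. We obtain
$$|m|+|m'|\ll e^{\eta l}a^{-d/3}\min(1,|z|)^{d/2}e^{-|z|^\alpha}.$$
For $k<l\le n$ this gives $Y_a\ge-e^{sl/3}$ up to $\min(T,e^{l+1})$. Since $l$ is tall,
$Y_{a+1}=\psi_1*Y_a$ is at least $ce^{3sl/4}-e^{sl/3}>0$ between $e^l$ and
$\min(T,e^{l+1})$. For $l=k$, (R5) and the choice of $d$ give $Y_a\ge-e^{-5k}$ up to
$\min(T,e^{k+1})$. The same bound follows for $Y_{a+1}$.

Put $L=a^{2/\alpha}$. By (R5) and (R1), the transforms of $Y_a$ and $Y_{a+1}$ at
$L^{-1/2}$ are $\gg e^{-k/2}$, and both functions are at most $\exp(C_1k+e^{-k}u)$ in
modulus. So the positive part of each has integral at least $e^{-k}$ over $[0,L]$. It
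follows that $Y_{a+1}\ge ce^{-3k}-e^{-5k}>0$ between $2L$ and $\min(T,e^{k+1})$. Hence
$Y_{a+1}>0$ on all of $[2L,T]$.

To remove the initial negative part, let $L'=e^{\lceil3\log L\rceil}$ and convolve with
$\gamma(v)=v^{L-1}e^{-v/L'}$. By (R1) and Lemma \ref{gamma}(b),
$(1+L'z)^{-L}e^{G_{0,\log L'}}$ is completely monotone. So $\gamma*Y_{a+1}\ge0$ on $[0,L']$.
For $u\ge L'$ and $0\le v\le2L$ we have $\frac12\le\gamma(u-v)/\gamma(u)\le2$. Hence for
$L'\le u\le T$,
$$\gamma*Y_{a+1}(u)\ge\gamma(u)\big(\tfrac12e^{-k}-4Le^{-5k}\big)>0.$$
Since $a+1+[\log\hat\gamma]\le L^2$, this proves \eqref{incl}.

By \eqref{incl}, \eqref{kstar} and the choice of $\eta$, we have
$\P(A_y(T),k^*=k)\ll e^{-sk/10}T^{-\theta}$ for $k\le n$. For $k>n$ the same bound follows
from Lemma \ref{regular} with $n=0$. So we can fix $a$ with
$\P(A_y(T)\setminus E(n,a))\le\frac12\eps T^{-\theta}$ for all large $T$.

It remains to show that on $E(n,a)$, outside probability $\frac12\eps T^{-\theta}$, we have
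$X_y\ge0$ on $[R,T]$. By \eqref{kstar} we may assume $k^*\le k$ for a fixed $k$. Take $A$ so
large that $|g_l|\le(A-a-2)\varpi$ for all $l\ge k$. Let $Y^-$ have transform
$\hat Y_a/\hat\rho_\delta$. Its nonnegativity on $[0,T]$ implies $E(n,a)$. By \eqref{CM} and
\eqref{cost}, for a large fixed $\delta$ the two events differ by an arbitrarily small
multiple of $T^{-\theta}$ in probability. So we may assume that $Y^-\ge0$ on $[0,T]$.

Let $\rho$ have transform $e^{-(A-a)z^\alpha+\hat g_l}$. It is the convolution of $\psi_1$
with a positive measure that agrees with $\psi_{A-a-1}$ on $[0,2]$. Thus
$\rho(v)\gg v^{-1-\alpha}$ for $v\ge2$. For large $l$ and $e^l\le u\le\min(T,e^{l+1})$,
$$Y^-*\rho(u)\gg u^{-1-\alpha}\int_0^{u/2}Y^-\ge u^{-1-\alpha}\int_0^{u/2}Y_a\gg e^{3sl/4}.$$
The transform of $X_{y,l}-Y^-*\rho$ is $(\K_l-e^{\hat g_l-e_\delta})e^G$. By Lemma
\ref{kernel} and \eqref{rho}, the first factor is $O_{k,A,\delta}(e^{\eta l})$ times a
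function satisfying \eqref{class}. With Lemma \ref{kernel}(c), we get
$X_y(u)\ge ce^{3sl/4}-O(e^{sl/3})$. This is positive for $u\ge R$ if $R$ is large.
\end{proof}

\begin{lemma}\label{lower}
We have $\Phi(T)\gg T^{-\theta}$ for $T\ge1$.
\end{lemma}
\begin{proof}
We may take $T=e^{n-1}$ large. By Lemma \ref{order} and \eqref{kstar}, for some fixed $k$
the event $E(n,a_1)\cap\{k^*\le k\}$ has probability $\gg T^{-\theta}$. On this event (R1)
bounds $[\Theta]$ and $|\Theta(0)|$ by a constant $M$. Put $A=M+a_1+1$. As in
\eqref{margin}, the inverse transform of $e^{-Az^\alpha+H^\infty}$ is nonnegative up to
$eT$, and is $\gg u^{3s/4}$ on $[1,eT]$. By (R1) it is $O(e^u)$ everywhere. So its
convolution with the standard normal density is $\gg(2+|u|)^{3s/4}$ on $[-R_1,T]$, where
$R_1=R_1(k,A)$ comes from Lemma \ref{saddle}.

Now replace $e^{-Az^\alpha}$ by $\hat\rho_\delta$. By \eqref{rho} and the Gaussian decay
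of $K_\infty$, the multiplier $K_\infty e^\Theta(\hat\rho_\delta-e^{-Az^\alpha})$ is
$o_{\delta\to0}(1)$ times a function satisfying \eqref{class}. So the change is
$o(1)(2+|u|)^{s/4}$. Hence for a small fixed $\delta$, the shift of $X_\infty$ by $h_\delta$
is positive on $[-R_1,T]$. By Lemma \ref{saddle} it is also positive to the left of $-R_1$.
Finally, $|\xi|$ has bounded $\E_{n,a_1}$-mean by \eqref{cost} and Lemma \ref{decouple}, so
\eqref{CM} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{window}]
Given $\eps$, take $a$ and $R$ from Lemma \ref{transfer}. For $y_1\le y\le\infty$, Lemma
\ref{bounded} replaces $A_y(R)$ by a single event $\mathcal B\in\F_{k'}$, with error at
most $\eps T^{-\theta}$. Only finitely many models remain, and in each of them $A_y(R)$
lies in some $\F_{k_0}$. Apply Lemma \ref{limit} to these finitely many events. It follows
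that $T^\theta\P(A_y(T))$ converges to a limit $c_y$, uniformly over all the models, and
that $c_y\to c_\infty$.

Lemma \ref{lower} gives $c_\infty>0$. Since $P(x,y)\ge2^{-y'}P(x,y')$ for $y\le y'$, we get
$c_y\asymp1$ for $y\ge y_0$. For $1\le y<y_0$, the probability $P(x,y)$ is an average over
signed models, one of which has all signs positive. So it is asymptotic to a positive
multiple of $(\log x)^{-\theta}$. This proves Theorem \ref{main} and the asymptotic formula
for $\Phi$.

As $y\to\infty$, Lemma \ref{bounded} with $n=0$ gives $P(x,y)-\Phi(\lambda)\to0$ uniformly
for bounded $\lambda$, where $\Phi\gg1$. For large positive $\lambda$ and large $y$, the
ratio $P(x,y)/\Phi(\lambda)$ is close to $c_y/c_\infty$, and hence to $1$. For large
negative $\lambda$ and large $y$, both quantities are close to $1$ by monotonicity in $x$.
The other properties of $\Phi$ were proved in Lemmas \ref{bounded} and \ref{lower}.
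\end{proof}

\begin{remark}
The parameters $\mu$ and $\sigma^2$ are the mean and variance of $\log m$ when a $y$-smooth
integer $m$ is chosen with weight $m^{-1/2}$. So the bias delays the random sum by $\mu$ on
the logarithmic scale and averages it over a length $\sigma$. This explains why $\lambda$
is the relevant variable. The proof identifies $\theta$ as the decay rate of $\Phi$, but it
does not give a closed form for $\theta$ or for the constants $c_y$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AX} R. Angelo and M. W. Xu, \emph{Oscillations of random multiplicative functions
under initial bias}, arXiv preprint, first posted November 2024.
\bibitem{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de
$L^p(G)$}, Ann. Inst. Fourier 20 (1970), 335--402.
\bibitem{Har} A. J. Harper, \emph{Moments of random multiplicative functions, I}, Forum
Math. Pi 8 (2020), e1.
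\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{On integers free of large prime
factors}, Trans. Amer. Math. Soc. 296 (1986), 265--290.
\bibitem{Kal} A. B. Kalmynin, \emph{Quadratic characters with positive partial sums},
Mathematika 69 (2023), 90--99.
\bibitem{Kuc} P. Kucheriaviy, \emph{Positivity of partial sums of a random multiplicative
function and corresponding problems for the Legendre symbol}, arXiv:2510.25691.
\bibitem{LTW} Y.-K. Lau, G. Tenenbaum and J. Wu, \emph{On mean values of random
multiplicative functions}, Proc. Amer. Math. Soc. 141 (2013), 409--420.
\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner, \emph{Sharp estimates for Brownian
non-intersection probabilities}, arXiv:math/0101247.
\bibitem{LV} G. F. Lawler and B. Vermesi, \emph{Fast convergence to an invariant measure
for non-intersecting 3-dimensional Brownian paths}, arXiv:1008.4830.
\bibitem{NPS} J. Najnudel, E. Paquette and N. Simm, \emph{Secular coefficients and the
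holomorphic multiplicative chaos}, arXiv:2011.01823.
\bibitem{Pis} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces},
Lecture Notes in Math. 1206, Springer, 1986, 167--241.
\bibitem{Roy} T. Royen, \emph{A simple proof of the Gaussian correlation conjecture
extended to some multivariate gamma distributions}, Far East J. Theor. Stat. 48 (2014),
139--145.
\end{thebibliography}
\end{document}
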